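# Necessary and Sufficient Plant Model Information for Decentralized Stabilization and Disturbance Accommodation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how much of a plant's model must be shared among the designers of a decentralized linear time-invariant controller. For fully decentralized control of subsystems of arbitrary order that are detectable, right-invertible, and free of finite unstable zeros, we prove that a stabilizing design strategy exists if and only if every strongly connected set of subsystems contains one whose designer knows all the models in that set. Hence, whenever any strategy succeeds, sequential loop closing succeeds with the same information. For fully-actuated plants, the same criterion is exact if the input delay is long or the design graph is transitive, and an explicit strategy then accommodates dynamic disturbances in finitely many steps. For long delays, the criterion also decides whether a finite competitive ratio is achievable with bounded parameters. For every delay and every symmetric plant graph, we find the required radius of model information within a factor of four. Finally, for scalar subsystems, we characterize the plant and control graphs that need no exchange of models. The lower bounds hold for controllers of any order, with any dependence on the available models.

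## 1 Introduction

A large plant is seldom controlled, or even modeled, by a single party. The loops of a process plant are tuned by different engineers, and the operators of neighboring power networks disclose little about their equipment. A subcontroller is therefore restricted in two ways: by the signals that it can measure, and by the models that were available when it was designed. For the first restriction, the basic existence question was settled by Wang and Davison [1], who showed that a stabilizing decentralized linear time-invariant controller exists exactly when there is no unstable fixed mode. This paper addresses the existence question for the second restriction.

Langbort and Delvenne [2] formalized it by treating a design strategy as a structured map from plants to controllers, and they compared strategies by their competitive ratio. Farokhi, Langbort, and Johansson developed this framework for general plant graphs [3] and for disturbance accommodation [4]. Their discrete-time results assume that each subcontroller measures every state that affects its subsystem and acts without delay. All interactions can then be canceled, so stability requires no exchange of models, and only a constant factor in performance is at stake. Later work includes numerical synthesis of parameter-dependent controllers [5], adaptive strategies [6], and near-optimality of controllers with a growing measurement radius [7, 8]. It does not determine which models must be shared when interactions cannot be canceled.

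Sufficient conditions for that case are classical; see [9] for a survey. Independent design [10] uses local models and needs a bound on the interactions. Sequential design [11–13] closes one loop at a time and gives each designer the model of everything already closed. To our knowledge, no converse has been proved. Impossibility results for robust or simultaneous stabilization [14, 15] do not provide one, because they keep the controller fixed while the plant varies. Here every parameter is known to some designer, and possibly to all designers but one.

We prove such a converse. Call the design graph *hierarchical* if every strongly connected set of subsystems has a member who knows all the models in the set. Under fully decentralized control, this condition is necessary and sufficient for stabilizing a general class of subsystems (Theorem 4.2). It remains so for fully-actuated subsystems with a long input delay, and for the delay-free plants of [4] when the design graph is transitive (Theorem 4.1). For long delays, any bound greater than one on the interaction gains already makes it necessary (Theorem 4.3). Next, we show that the radius of model information needed on a symmetric plant graph is determined, up to a constant factor, by the delay and the biconnected components (Theorem 5.1). Without delay, a tree needs only the models of neighbors, whereas a ring or a grid needs models from across the network. Finally, for scalar subsystems and any control graph, design without exchange of models is possible exactly when the interactions that cannot be canceled form an acyclic graph (Theorem 6.2).

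All lower bounds come from one lemma. On a large grid of plants, there are more closed-loop characteristic polynomials than there are free functions in the subcontrollers, so these polynomials satisfy an algebraic relation. Stability makes this a relation among zero-free functions on the unit disc, to which a theorem of Cartan [16] applies. Value distribution theory has been used before in simultaneous stabilization [14]. Our use of Ramsey's theorem and of alternating sums over cubes is borrowed from multiparty communication complexity [19, 20].

Section 2 states the problem. Section 3 constructs a design strategy and proves the key lemma. Sections 4, 5, and 6 treat the influence of the design graph, the plant graph, and the control graph, respectively. Section 7 concludes.

### 1.1 Notation

We write $[N]=\{1,\dots,N\}$, and $\|\cdot\|_\infty$ is the largest absolute row sum of a matrix. Transfer functions are expressed in the delay variable $\zeta=z^{-1}$, and $\mathbb D$ is the open unit disc. A sequence of functions is *locally bounded* if it is uniformly bounded on each compact subset of $\mathbb D$. If $f(0)=1$, then $\log f$ denotes the branch that vanishes at the origin.

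Graphs are directed, with vertex set $[q]$. Walks and cycles do not use self-loops, so a closed walk has length at least two. A set of vertices is *strongly connected* if the subgraph that it induces is strongly connected. Singletons are included.

## 2 Mathematical Formulation

### 2.1 Plant Model

Consider $q$ subsystems with $x_i,u_i,w_i\in\mathbb R^{n_i}$, governed by

$$
x(k+1)=Ax(k)+B\big(u(k-\tau)+w(k)\big),\qquad w(k+1)=Dw(k), \tag{1}
$$

where $x(0)=x_0$, $w(0)=w_0$, and $u(k)=0$ for $k<0$. The dimensions and the input delay $\tau\ge0$ are known to all designers.

Given a plant graph $G_{\mathcal P}=([q],E_{\mathcal P})$, we require $A_{ij}=0$ whenever $i\ne j$ and $(j,i)\notin E_{\mathcal P}$. Moreover, $B=\operatorname{diag}(B_i)$ and $D=\operatorname{diag}(D_i)$, and the singular values of $B$ are at least a given $\epsilon>0$. The set of all such plants $P=(A,B,D,x_0,w_0)$ is $\mathcal P$. For $\gamma>1$, the subset $\mathcal P_\gamma$ is defined by

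$$
\|A\|_\infty\le\gamma,\qquad \|B\|_\infty\le\gamma\epsilon,\qquad \|D\|_\infty\le\gamma .
$$

The *model* of subsystem $i$ is $(A_i,B_i,D_i)$, where $A_i$ is the $i$th block row of $A$. The plants of [4] correspond to $\tau=0$ and $n_i=1$.

### 2.2 Controller Model

Let $G_{\mathcal K}=([q],E_{\mathcal K})$ be a control graph containing all self-loops. Subcontroller $i$ is a proper linear time-invariant system of any finite order, with its own state, initially zero. Its inputs are the $x_j$ with $(j,i)\in E_{\mathcal K}$, and its output is $u_i$. Control is *fully decentralized* if $G_{\mathcal K}$ has only self-loops.

Let $K_i(\zeta)$ be the transfer function of subcontroller $i$, and let $d_i(\zeta)=\det(I-\zeta A_{K,i})$, where $A_{K,i}$ is its state matrix. The closed-loop state consists of $x$, the delayed inputs, and the controller states. Taking Schur complements in its state matrix $A_{\rm cl}$ gives

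$$
\chi(\zeta):=\det(I-\zeta A_{\rm cl})=\Big(\prod_i d_i(\zeta)\Big)\det\big(I-\zeta A-\zeta^{\tau+1}BK(\zeta)\big). \tag{2}
$$

Note that $\chi(0)=1$. The controller *stabilizes* the plant if $\chi$ has no zero in the closed unit disc.

### 2.3 Control Design Methods

Let $G_{\mathcal C}=([q],E_{\mathcal C})$ be a design graph containing all self-loops. We say that $i$ *knows* $j$ if $(j,i)\in E_{\mathcal C}$. A design strategy $\Gamma$ assigns a controller to each $(A,B,D)$. It belongs to $\mathcal C$ if subcontroller $i$ depends only on the models that $i$ knows. No regularity of this dependence is assumed, and the controller order may vary with the models.

The design graph is *transitive* if $i$ knows $l$ whenever $i$ knows $j$ and $j$ knows $l$. For instance, it is transitive if the subsystems are divided into regions and models are shared exactly within each region.

**Definition 2.1 (Hierarchical Design Graph).** A *coordinator* of $S\subseteq[q]$ is a member of $S$ who knows every member of $S$. The design graph is *hierarchical* if every strongly connected set of $G_{\mathcal P}$ has a coordinator.

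### 2.4 Performance Metric

If $K$ stabilizes $P$, let

$$
J_P(K)=\sum_{k=0}^\infty\Big(|x(k)|^2+|u(k-\tau)+w(k)|^2\Big),
$$

and let $J_P(K)=\infty$ otherwise. Following [2–4], the *competitive ratio* of $\Gamma$ on $\mathcal P'\subseteq\mathcal P$ is

$$
r_{\mathcal P'}(\Gamma)=\sup_{P\in\mathcal P'}\frac{J_P(\Gamma(A,B,D))}{\inf_K J_P(K)} .
$$

The infimum is over controllers that respect $G_{\mathcal K}$, and $0/0$ is read as one.

**Definition 2.2.** A strategy *stabilizes* $\mathcal P'$ if it stabilizes every plant in $\mathcal P'$. It is *deadbeat* if, for every plant in $\mathcal P$, we have $\chi\equiv1$ and both $x(k)$ and $u(k-\tau)+w(k)$ vanish for all large $k$.

## 3 Preliminary Results

We first construct the strategy behind our sufficiency results, and then develop the tools for necessity.

### 3.1 Sequential Deadbeat Control Design Strategy

The following strategy is a form of sequential loop closing [11–13], written as block Gaussian elimination. It depends on a numbering of the subsystems. Given the numbering, let $S_m$ be the strongly connected component of $m$ in the subgraph of $G_{\mathcal P}$ induced by $[m]$.

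**Definition 3.1.** Let $Y_m(\zeta)$ be the $(m,m)$ block of the inverse of the leading $m\times m$ block submatrix of $I-\zeta A$. Put $\Lambda_m=B_m(I-\zeta D_m)B_m^{-1}$. Let $\Omega_m$ be the Taylor polynomial of degree $\tau$ of $Y_m\Lambda_m^{-1}$, and put $V_m=\Omega_m\Lambda_m$. Starting from $R^{(0)}=\operatorname{diag}(V_m)(I-\zeta A)$, define

$$
R^{(m)}_{ij}=R^{(m-1)}_{ij}-R^{(m-1)}_{im}R^{(m-1)}_{mj}\quad(i,j>m),
\qquad
\kappa_m=\zeta^{-\tau-1}\big(R^{(m-1)}_{mm}-I\big). \tag{3}
$$

The *sequential deadbeat strategy* $\Gamma^\Sigma$ assigns to subsystem $m$ the difference equation

$$
V_m(\zeta)B_m\,u_m=\kappa_m(\zeta)\,x_m, \tag{4}
$$

realized by storing past values of $u_m$ and $x_m$.

**Lemma 3.1.** *The strategy $\Gamma^\Sigma$ is well defined, fully decentralized, and deadbeat. Its cost is a quadratic form in $(x_0,w_0)$ whose coefficients are polynomials in the entries of $A$, $B$, $B^{-1}$, and $D$. Subcontroller $m$ depends only on the models in $S_m$.*

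*Proof:* Write $V$, $\Omega$, and $\kappa$ for the block diagonal matrices with blocks $V_m$, $\Omega_m$, and $\kappa_m$. Let

$$
R=V(I-\zeta A)-\zeta^{\tau+1}\kappa .
$$

We show by induction that $\kappa_m$ is a polynomial and that the $m$th pivot in the block Gaussian elimination of $R$ is $I$.

If this holds before step $m$, then (3) describes the first $m-1$ elimination steps, apart from the terms $-\zeta^{\tau+1}\kappa_i$ on the remaining diagonal blocks. Modulo $\zeta^{\tau+1}$, the polynomial $R^{(m-1)}_{mm}$ is therefore the last Schur complement of the leading $m\times m$ block submatrix of $V(I-\zeta A)$. This complement equals $V_mY_m^{-1}$, which is $I$ modulo $\zeta^{\tau+1}$. Thus $\kappa_m$ is a polynomial, and the pivot $R^{(m-1)}_{mm}-\zeta^{\tau+1}\kappa_m$ is $I$.

Since $V_m(0)=I$, equation (4) defines a proper controller, with $d_m=\det V_m$. By (2), $\chi=\det R=1$. The generating functions $\hat x=\sum_kx(k)\zeta^k$, $\hat u$, and $\hat w$ satisfy

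$$
R\hat x=Vx_0+\zeta\,\Omega Bw_0,\qquad \zeta B(\zeta^\tau\hat u+\hat w)=(I-\zeta A)\hat x-x_0 .
$$

As $R^{-1}$ is the adjugate of $R$, both $\hat x$ and $\zeta^\tau\hat u+\hat w$ are polynomials in $\zeta$ and in the stated entries. This proves the deadbeat property and the claim about the cost.

Finally, the Taylor coefficients of $Y_i$ involve only $A_{ii}$ and the vertices of closed walks through $i$ inside $[i]$. Hence $V_i$ depends only on the models in $S_i$. By (3), $R^{(m-1)}_{mm}-R^{(0)}_{mm}$ is a signed sum of products of blocks $-\zeta V_iA_{ij}$ along closed walks through $m$ inside $[m]$. Each vertex $i$ of such a walk lies in $S_m$, and then $S_i\subseteq S_m$. ∎

**Remark 3.1.** For two scalar subsystems with $\tau=0$, $B=I$, and $D=0$, the strategy gives $u_1(k)=-a_{11}x_1(k)$ and $u_2(k)=-a_{22}x_2(k)-a_{21}a_{12}x_2(k-1)$. The second subcontroller cannot measure the incoming interaction, so it predicts it from the first subsystem's model.

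**Lemma 3.2.** *The design graph is hierarchical if and only if the subsystems can be numbered so that each $m$ knows all of $S_m$.*

*Proof:* Suppose that the design graph is hierarchical. For $m=q,q-1,\dots,1$, choose a strongly connected component of the subgraph induced by the unnumbered vertices, and give the number $m$ to one of its coordinators. This component is $S_m$. Conversely, given such a numbering, a strongly connected set with largest element $m$ is contained in $S_m$, so $m$ is a coordinator of it. ∎

The procedure in this proof tests Definition 2.1 in polynomial time, since it stops only at a strongly connected set without a coordinator.

### 3.2 Rigidity of Closed-Loop Characteristic Polynomials

We use the following part of Cartan's theorem [16]; see also [17, Ch. VIII] and [18, Sec. 1]. In the terminology of these references, it follows from the existence of at least one C-class.

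**Lemma 3.3 (Cartan).** *For $\nu=1,2,\dots$, let $f_1^\nu,\dots,f_p^\nu$ be holomorphic and zero-free in $\mathbb D$, with $f_1^\nu+\dots+f_p^\nu=0$. Then there are indices $l\neq l'$ and a subsequence along which $f_l^\nu/f_{l'}^\nu$ is locally bounded.*

Let $\mathcal J$ be a finite set, and let $\alpha,\beta\in[N]^{\mathcal J}$. For $U\subseteq\mathcal J$, let $\theta(U)$ have coordinates $\beta_j$ for $j\in U$ and $\alpha_j$ otherwise. For a family $(f_\theta)$, define the mixed difference

$$
\Delta_Uf=\sum_{U'\subseteq U}(-1)^{|U\setminus U'|}f_{\theta(U')}.
$$

It vanishes if $f_\theta$ is independent of $\theta_j$ for some $j\in U$.

**Lemma 3.4.** *Let $\Phi$ be a polynomial in $p$ variables, and let $\mathcal J_1,\dots,\mathcal J_p\subseteq\mathcal J$. Call $U\subseteq\mathcal J$ split if it is contained in no $\mathcal J_l$. There is an integer $N$ with the following property.*

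*For $\nu\ge1$ and $\theta\in[N]^{\mathcal J}$, let*

$$
\chi^\nu_\theta=\Phi(y^\nu_{1,\theta},\dots,y^\nu_{p,\theta}),
$$

*where $y^\nu_{l,\theta}$ is meromorphic in $\mathbb D$ and depends on $\theta$ only through $(\theta_j)_{j\in\mathcal J_l}$. Suppose that every $\chi^\nu_\theta$ is holomorphic and zero-free in $\mathbb D$, with $\chi^\nu_\theta(0)=1$. Then there are $\alpha,\beta$ with $\alpha_j<\beta_j$ for all $j$, and a subsequence, along which $\Delta_U\log\chi^\nu$ is locally bounded for every split $U$.*

*Proof:* Take $\mathcal J=[s]$ and $m=p+1$.

First, we find an algebraic relation. Fix a split set $U$. For $l\in[p]$ and $t\in[m]^U$, introduce an indeterminate $Z_{l,t}$, and identify $Z_{l,t}$ with $Z_{l,t'}$ whenever $t$ and $t'$ agree on $U\cap\mathcal J_l$. At most $pm^{|U|-1}<m^{|U|}$ indeterminates remain. Hence the $m^{|U|}$ polynomials $\Phi(Z_{1,t},\dots,Z_{p,t})$ satisfy a nonzero polynomial relation $\Psi_U$ with constant coefficients. Let $\mathcal E_U$ be the set of differences between distinct exponent vectors of $\Psi_U$. It is a finite set of nonzero vectors, and it does not depend on $N$.

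Second, we apply Cartan's theorem. Divide any $sm$-element set $I\subseteq[N]$ into consecutive groups $I_1,\dots,I_s$ of size $m$, and let $I_j(k)$ be the $k$th smallest element of $I_j$. For $t\in[m]^U$, let $\theta(I,t)$ have coordinates $I_j(t_j)$ for $j\in U$ and $I_j(1)$ otherwise. Then

$$
\Psi_U\big((\chi^\nu_{\theta(I,t)})_{t}\big)=0
$$

away from the poles of the functions $y$, and hence throughout $\mathbb D$. Each term in this equation is zero-free. By Lemma 3.3, the quotient of two distinct monomials is locally bounded along a subsequence. The logarithm of this quotient vanishes at the origin, and its real part is locally bounded above. The Borel–Carathéodory inequality shows that the logarithm itself is locally bounded. Thus, for some $e(I,U)\in\mathcal E_U$,

$$
\sum_{t\in[m]^U}e_t(I,U)\log\chi^\nu_{\theta(I,t)}\quad\text{is locally bounded.} \tag{5}
$$

There are finitely many pairs $(I,U)$, so successive extraction gives one subsequence that serves them all.

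Third, color each $I$ by the list $(e(I,U))_U$. The number of colors is independent of $N$. By Ramsey's theorem, if $N$ is large enough, some set $H\subseteq[N]$ of size $2sm$ has all its $sm$-element subsets of the same color. Divide $H$ into consecutive groups $H_1,\dots,H_s$ of size $2m$, and let $\alpha_j<\beta_j$ be the two middle elements of $H_j$.

Fix a split $U$, let $e$ be the common value of $e(I,U)$, and choose $t^*$ with $e_{t^*}\ne0$. Put $t_j^*=1$ for $j\notin U$. For $U'\subseteq U$, form $I^{U'}\subseteq H$ by taking from each $H_j$ its $t_j^*-1$ smallest elements, its $m-t_j^*$ largest elements, and the $j$th coordinate of $\theta(U')$. Add the expressions (5) for the sets $I^{U'}$, with signs $(-1)^{|U\setminus U'|}$.

If $t\ne t^*$, then $t_j\ne t_j^*$ for some $j\in U$. The point $\theta(I^{U'},t)$ is then unaffected by whether $j\in U'$, so these terms cancel. What remains is $e_{t^*}\Delta_U\log\chi^\nu$. ∎

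**Remark 3.2.** Formula (2) is a polynomial in the $d_i$ and the entries of $\zeta A_i$ and $\zeta^{\tau+1}B_iK_i$. This polynomial does not depend on $\tau$ or on the controller orders. Suppose that the model of each $j\in\mathcal J\subseteq[q]$ depends on $\theta$ only through $\theta_j$, and that the other models do not depend on $\theta$. The variables belonging to subsystem $i$ then depend only on those $\theta_j$ for which $i$ knows $j$. Hence $U$ is split whenever no designer knows all of $U$.

If control is fully decentralized and a set $S$ of subsystems is decoupled from the rest, the same reasoning applies to the factor of $\chi$ belonging to $S$. Only the designers in $S$ then matter.

**Lemma 3.5.** *Let control be fully decentralized, and let $\Gamma\in\mathcal C$ stabilize $\mathcal P$. Let $W$ be a closed walk of length $L$ in $G_{\mathcal P}$, with vertex set $S$. Suppose that no member of $S$ knows all of a set $U\subseteq S$. Then there is a closed walk $W'$ of length at most $L-\tau-1$, using only edges of $W$, such that each member of $U$ is known to some vertex of $W'$.*

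*Proof:* Take $B=\epsilon I$ and $D=0$. Put $A_{ij}=a_ie_1e_1^T$ if $(j,i)$ is an edge of $W$, and $A_{ij}=0$ otherwise. Here $e_1$ denotes a first coordinate vector of the appropriate size, $a_i=\nu\theta_i$ for $i\in U$, and $a_i=1$ for $i\in S\setminus U$. Let $\chi^\nu_\theta$ be the factor of (2) belonging to $S$. By Lemma 3.4 and Remark 3.2, $\Delta_U\log\chi^\nu$ is locally bounded along a subsequence.

Let $T_i=(I-\epsilon\zeta^{\tau+1}K_i)^{-1}$, $t_i=e_1^TT_ie_1$, and $c_i=d_i/\det T_i$. Then $t_i=1+O(\zeta^{\tau+1})$. With all matrices restricted to $S$,

$$
\chi^\nu_\theta=\Big(\prod_{i\in S}c_i\Big)\det\big(I-\zeta\operatorname{diag}(T_i)A\big). \tag{6}
$$

Near the origin, it follows that

$$
\log\chi^\nu_\theta=\sum_{i\in S}\log c_i-\sum_{k\ge2}\frac{\zeta^k}{k}\sum_{(i_1,\dots,i_k)}\ \prod_{l=1}^k a_{i_l}t_{i_l},
$$

where the inner sum runs over the closed walks of length $k$ on the edges of $W$.

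Suppose that no $W'$ exists. We compute the coefficient of $\zeta^L$ in $\Delta_U\log\chi^\nu$. Each $\log c_i$ is independent of some $\theta_j$ with $j\in U$. The same is true of the term of each walk with $k\le L-\tau-1$. All these terms are removed by $\Delta_U$. A walk with $L-\tau\le k<L$ contributes nothing at order $L$, because $t_i=1+O(\zeta^{\tau+1})$. The coefficient is therefore

$$
-\frac1L\sum_{(i_1,\dots,i_L)}\Delta_U\prod_{l=1}^La_{i_l}.
$$

Since $1\le\alpha_j<\beta_j$, each summand is nonnegative, and the summand of $W$ is at least $\nu^{|U|}$. The coefficient is thus unbounded as $\nu\to\infty$, contrary to Cauchy's estimate. ∎

**Remark 3.3.** Taking $U=S$ shows that, if $\mathcal P$ can be stabilized by a fully decentralized strategy in $\mathcal C$, the following sets have coordinators:

- (a) the vertex set of every cycle, since its edges support no shorter closed walk;
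- (b) the vertex set of every closed walk of length at most $\tau+2$, since no closed walk has length less than two.

## 4 Design Graph Influence on Stabilizability

We now prove the main criterion, first without bounds on the parameters and then with bounds.

### 4.1 Plants with Unbounded Parameters

**Theorem 4.1.** *Let control be fully decentralized. Suppose that $\tau\ge q(q-1)$ or that $G_{\mathcal C}$ is transitive. Then the following statements are equivalent:*

- *(a) Some $\Gamma\in\mathcal C$ stabilizes $\mathcal P$.*
- *(b) Some $\Gamma\in\mathcal C$ is deadbeat.*
- *(c) $\Gamma^\Sigma\in\mathcal C$ for some numbering of the subsystems.*
- *(d) The design graph is hierarchical.*

*Proof:* Lemmas 3.1 and 3.2 give (d)⇒(c)⇒(b), and (b)⇒(a) is immediate. Assume (a), and let $S$ be strongly connected with $|S|\ge2$.

Suppose first that $\tau\ge q(q-1)$. Joining the members of $S$ in any cyclic order by shortest paths within $S$ gives a closed walk with vertex set $S$ and length at most $q(q-1)$. By Remark 3.3(b), $S$ has a coordinator.

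Suppose now that $G_{\mathcal C}$ is transitive and that $S$ has no coordinator. Call two members of $S$ *separated* if no member of $S$ knows both. To see that a separated pair exists, choose $i\in S$ knowing as many members of $S$ as possible, and choose $j\in S$ unknown to $i$. By transitivity, a member of $S$ who knew both would know more members of $S$ than $i$ does.

Among all closed walks within $S$ that visit a separated pair, choose a shortest one, $W$, and let $U=\{i,j\}$ be such a pair on it. Lemma 3.5 gives a shorter closed walk within $S$ containing a vertex $i'$ that knows $i$ and a vertex $j'$ that knows $j$. Anyone who knows $i'$ and $j'$ also knows $i$ and $j$. Hence $i'$ and $j'$ are separated, contrary to the choice of $W$. ∎

The criterion extends beyond fully-actuated subsystems. Consider interconnections, along $G_{\mathcal P}$, of subsystems of arbitrary order,

$$
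\xi_i(k+1)=F_i\xi_i(k)+G_iu_i(k)+\sum_{j\neq i}E_{ij}y_j(k),\qquad y_i(k)=H_i\xi_i(k). \tag{7}
$$

The model of subsystem $i$ consists of the matrices in (7), and its subcontroller measures only $y_i$. Call the subsystem *regular* if $(H_i,F_i)$ is detectable and

$$
\begin{bmatrix}zI-F_i&G_i\\H_i&0\end{bmatrix}\quad\text{has full row rank for all }z\in\mathbb C\text{ with }|z|\ge1. \tag{8}
$$

**Theorem 4.2.** *Let $G_{\mathcal P}$ and $G_{\mathcal C}$ be arbitrary. A fully decentralized design strategy with design graph $G_{\mathcal C}$ that stabilizes all interconnections of regular subsystems exists if and only if $G_{\mathcal C}$ is hierarchical.*

*Proof:* With $w=0$ and $y_i=x_i$, and with the delayed inputs included in $\xi_i$, every subsystem of (1) is regular. Necessity therefore follows from Theorem 4.1 with $\tau=q(q-1)$.

For sufficiency, number the subsystems as in Lemma 3.2. We choose subcontroller $m$ to stabilize the subnetwork $S_m$, using only the models in $S_m$. The set $S_m\setminus\{m\}$ is a union of strongly connected components of the subgraph induced by $[m-1]$, each of the form $S_j$ with $j<m$. By induction and block triangularity, its closed-loop state matrix $F'$ is stable. Designer $m$ can compute $F'$.

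It remains to show that the subnetwork $S_m$ is detectable from $y_m$ and stabilizable from $u_m$. Let $|z|\ge1$, and let $E'$ be the matrix through which $y_m$ drives $S_m\setminus\{m\}$.

If $(\xi,\xi')$ solves the eigenvector equation for $z$ and $H_m\xi=0$, then $F'\xi'=z\xi'$, so $\xi'=0$. Detectability of $(H_m,F_m)$ then gives $\xi=0$.

If $(v,v')$ solves the left eigenvector equation for $z$ and $vG_m=0$, then $v(zI-F_m)=v'E'H_m$. Condition (8) gives $v=0$. It follows that $v'F'=zv'$, so $v'=0$.

By the Hautus test, an observer-based subcontroller stabilizes $S_m$. At the end, every strongly connected component of $G_{\mathcal P}$ is stable, and hence so is the whole network. ∎

**Remark 4.1.** Suppose that the plant graph is strongly connected and that each designer lacks just one model. By Theorem 4.2, no strategy stabilizes all the plants, although full information would suffice.

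**Remark 4.2.** In Theorem 4.1, some hypothesis on $\tau$ or $G_{\mathcal C}$ is needed. By Theorem 5.1 below, a delay-free chain can be stabilized using only the models of neighbors. This design graph is not hierarchical when $q\ge4$.

### 4.2 Plants with Bounded Parameters

A plant with $\|A\|_\infty<1$ is stable without control. For long delays, every bound greater than one already forces the full criterion.

**Theorem 4.3.** *Fix $\gamma>1$, $q$, and the dimensions $n_i$, and let control be fully decentralized. There is $\tau_0\ge1$ such that, for all $\tau\ge\tau_0$ and all plant and design graphs,*

$$
\inf_{\Gamma\in\mathcal C}r_{\mathcal P_\gamma}(\Gamma)<\infty\quad\Longleftrightarrow\quad G_{\mathcal C}\text{ is hierarchical}.
$$

*If $G_{\mathcal C}$ is not hierarchical, there is a finite subset of $\mathcal P_\gamma$ that no $\Gamma\in\mathcal C$ stabilizes.*

*Proof:* For $\tau\ge1$, the first term of the cost gives $J_P(K)\ge|x_0|^2+|w_0|^2$. By Lemma 3.1 and compactness, the cost of $\Gamma^\Sigma$ on $\mathcal P_\gamma$ is at most a constant multiple of this quantity. Together with Lemma 3.2, this proves sufficiency. It also shows that $\inf_KJ_P(K)$ is always finite, so it remains to prove the last assertion.

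As there are finitely many graphs, we may fix them, together with a strongly connected set $S$ without a coordinator. Let $N$ be given by Lemma 3.4 for $\mathcal J=S$, and choose $1<\sigma_1<\dots<\sigma_N\le\gamma$. Let $\delta_i$ be the number of edges entering $i$ from the other members of $S$. For distinct $i,j\in S$ with $(j,i)\in E_{\mathcal P}$, put $(M_\theta)_{ij}=\sigma_{\theta_i}/\delta_i$, and let the other entries of this $|S|\times|S|$ matrix be zero.

Consider the plants with $A_{ij}=(M_\theta)_{ij}e_1e_1^T$ on $S$, all other blocks zero, $B=\epsilon I$, and $D=0$. With fixed nonzero initial conditions, they form a finite subset of $\mathcal P_\gamma$.

Suppose that this subset is stabilized by strategies in $\mathcal C$ for a sequence of delays $\tau_\nu\to\infty$. Let $\chi_\theta^\nu$ be the factor of (2) belonging to $S$. By Lemma 3.4 and Montel's theorem, a subsequence of $\Delta_S\log\chi^\nu$ converges locally uniformly to a function $h$ holomorphic in $\mathbb D$. Since $\Delta_S\log d_i=0$ for $i\in S$, formula (2) gives, near the origin,

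$$
\Delta_S\log\chi^\nu=\Delta_S\log\det(I-\zeta M)+O(\zeta^{\tau_\nu+1}).
$$

Thus $h$ has the Taylor series of the first term on the right. Consequently, the rational function

$$
\prod_{U\subseteq S}\det\big(I-\zeta M_{\theta(U)}\big)^{(-1)^{|S\setminus U|}} \tag{9}
$$

equals $e^h$ and has no zero in $\mathbb D$.

The matrices $M_\theta$ are nonnegative and irreducible, with row sums greater than one. By the Perron–Frobenius theorem, $M_{\theta(S)}$ has an eigenvalue $\rho>1$ that strictly exceeds the spectral radius of $M_{\theta(U)}$ for every $U\ne S$. Hence (9) vanishes at $1/\rho\in\mathbb D$, a contradiction. ∎

### 4.3 Minimal Disclosure of Models

Define the *disclosure* of a design graph as the largest number of other designers to whom a single model is revealed. The criterion identifies its least possible value with the cycle rank $\operatorname{cr}$ of Eggan [21].

Ignoring self-loops, a single vertex has cycle rank zero. A strongly connected graph $G$ with at least two vertices has cycle rank $1+\min_v\operatorname{cr}(G-v)$. Any other graph has the largest cycle rank among its strongly connected components.

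**Theorem 4.4.** *The least disclosure of a hierarchical design graph is $\operatorname{cr}(G_{\mathcal P})$.*

*Proof:* We use induction on the number of vertices. Definition 2.1 concerns each strongly connected component separately, so assume that $G_{\mathcal P}$ is strongly connected and $q\ge2$.

A hierarchical design graph has a vertex $v$ that knows everyone, and its restriction to the other vertices is hierarchical for $G_{\mathcal P}-v$. Some model is therefore revealed to at least $\operatorname{cr}(G_{\mathcal P}-v)+1$ others. Conversely, choose $v$ minimizing $\operatorname{cr}(G_{\mathcal P}-v)$, take an optimal design graph for $G_{\mathcal P}-v$, and let $v$ know everyone. ∎

**Remark 4.3.** The least disclosure is $1$ for a directed ring, $\lfloor\log_2q\rfloor$ for a bidirectional chain, and $q-1$ for a complete plant graph.

## 5 Plant Graph Influence on Required Model Information

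In this section, control is fully decentralized and the delay is arbitrary. For a symmetric connected plant graph with $q\ge2$, suppose that each designer knows the subsystems within distance $r$. Let $r^*$ be the least $r$ for which some such strategy stabilizes $\mathcal P$. Let $b$ be the largest distance between two vertices of the same biconnected component, where a bridge counts as a biconnected component.

**Theorem 5.1.** *Let $G_{\mathcal P}$ be symmetric and connected, and let $h=\min\{\operatorname{diam}G_{\mathcal P},\ b+\lfloor\tau/2\rfloor\}$. Then*

$$
\max\{b/2,\ h/4\}\le r^*\le h .
$$

*Moreover, radius $h$ suffices for a deadbeat strategy.*

*Proof:* Any two vertices of a biconnected component lie on a common cycle, which for a bridge is the cycle of length two. By Remark 3.3(a), some designer knows both. Hence $2r^*\ge b$.

Next, traverse a shortest path of length $\ell=\min\{\operatorname{diam}G_{\mathcal P},\lfloor\tau/2\rfloor+1\}$ in both directions. The resulting closed walk has length at most $\tau+2$, so Remark 3.3(b) gives $2r^*\ge\ell$. Therefore $4r^*\ge b+\ell\ge h$.

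For the upper bound, radius $\operatorname{diam}G_{\mathcal P}$ suffices by Lemma 3.1. To show that $b+\lfloor\tau/2\rfloor$ also suffices, choose a root and number the vertices in order of nonincreasing distance from it. Each biconnected component has a unique vertex closest to the root. A vertex $m$ is this closest vertex in all but at most one of the components that contain it. Thus at most one of these components contains a vertex with a number greater than $m$.

We claim that, for $i\neq j$, the block $R_{ij}^{(m)}$ vanishes unless $i$ and $j$ share a biconnected component, and that it then depends only on off-diagonal blocks of $R^{(0)}$ within that component. This holds for $m=0$. If the correction in (3) is nonzero, then $m$ shares a component with $i$ and a component with $j$. Since $i,j>m$, these components coincide, and the claim follows by induction.

Now

$$
R^{(m-1)}_{mm}=R^{(0)}_{mm}-\sum_{l<m}R^{(l-1)}_{ml}R^{(l-1)}_{lm}.
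$$

Hence subcontroller $m$ of $\Gamma^\Sigma$ depends only on $B_m$ and on the $A_i$ and $V_i$ with $i$ within distance $b$ of $m$. The Taylor coefficients of $Y_i$ up to order $\tau$ involve only vertices within distance $\lfloor\tau/2\rfloor$ of $i$, and the same is true of $V_i$. ∎

**Remark 5.1.** For $\tau\le1$, and in particular for the plants of [4], we obtain $b/2\le r^*\le b$. Thus $r^*=1$ on every tree, whereas $r^*\ge n-1$ on an $n\times n$ grid.

On long cycles, the obstruction requires neither delay nor large gains.

**Theorem 5.2.** *For every $\gamma>1$, there is $L_0$, depending only on $\gamma$, with the following property. For any plant graph, if a fully decentralized strategy in $\mathcal C$ stabilizes $\mathcal P_\gamma$, then any two subsystems on a cycle of length at least $L_0$ are both known to some designer on that cycle.*

*Proof:* Otherwise, there is a sequence of counterexamples with cycle lengths $L_\nu\to\infty$. In each, label the two subsystems $1$ and $2$. Let $N$ be given by Lemma 3.4 for $\Phi=y_1y_2(1-y_3y_4)$, with $\mathcal J_1=\mathcal J_3=\{1\}$ and $\mathcal J_2=\mathcal J_4=\{2\}$.

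Use the plants from the proof of Lemma 3.5 on the cycle, now with $a_i=\gamma\theta_i/N$ for $i=1,2$ and $a_i=\gamma$ otherwise. Equation (6) becomes

$$
\chi^\nu_\theta=\Big(\prod_ic_i\Big)\Big(1-\prod_i\zeta a_it_i\Big).
$$

Separate each product according to whether $i$ knows subsystem $1$. The factors of the first kind do not depend on $\theta_2$, and those of the second kind do not depend on $\theta_1$. Lemma 3.4 therefore applies, and $\Delta_{\{1,2\}}\log\chi^\nu$ is locally bounded along a subsequence.

Its coefficient of $\zeta^{L_\nu}$ is $-\gamma^{L_\nu}(\beta_1-\alpha_1)(\beta_2-\alpha_2)/N^2$. Cauchy's estimate on the circle $|\zeta|=\gamma^{-1/2}$ bounds the modulus of this coefficient by a constant times $\gamma^{L_\nu/2}$, a contradiction. ∎

## 6 Control Graph Influence on Stabilizability

We finally ask whether additional measurements can replace model information. Call an edge $(j,i)$ of the plant graph *cancelable* if $\tau=0$ and $(j,i)\in E_{\mathcal K}$. We need an elementary lemma, whose proof uses a standard diagonal scaling from max-plus algebra.

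**Lemma 6.1.** *If a sequence of complex $L\times L$ matrices has bounded principal minors, then the products of their entries along cycles are bounded.*

*Proof:* In this proof, a diagonal entry counts as a cycle of length one. For a matrix $X$ in the sequence, let $\mu$ be the largest geometric mean of the $|X_{ij}|$ along a cycle. Suppose that $\mu\to\infty$ along a subsequence.

Give the edge $(j,i)$ the weight $|X_{ij}|/\mu$, and let $\pi_i$ be the largest product of weights along a walk ending at $i$, including the empty walk. No cycle has product greater than one, so $1\le\pi_i<\infty$. Also $\pi_i\ge|X_{ij}|\pi_j/\mu$. The scaled entries $X_{ij}\pi_j/(\mu\pi_i)$ thus have modulus at most one.

A subsequence of the scaled matrices converges. All principal minors of the limit vanish, but some cycle has a product of modulus one. Take a shortest cycle with nonzero product in the limit. There is no other nonzero entry among its vertices, since such an entry would give a shorter cycle. The corresponding principal minor is therefore nonzero, a contradiction. ∎

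**Theorem 6.2.** *Let the subsystems be scalar, let each designer know only its own model, and let $G_{\mathcal P}$, $G_{\mathcal K}$, and $\tau$ be arbitrary. Some $\Gamma\in\mathcal C$ stabilizes $\mathcal P$ if and only if every cycle of $G_{\mathcal P}$ contains a cancelable edge. In that case, $\mathcal C$ contains a deadbeat strategy.*

*Proof:* For sufficiency, add $-B_i^{-1}A_{ij}x_j$ to $u_i$ for each cancelable edge $(j,i)$ with $j\ne i$. The remaining plant graph is acyclic. Apply $\Gamma^\Sigma$ to the remaining plant, for which $S_m=\{m\}$, and use Lemma 3.1.

For necessity, let $1\to2\to\dots\to L\to1$ be a cycle without a cancelable edge, with indices on the cycle read modulo $L$. Suppose that $\Gamma\in\mathcal C$ stabilizes $\mathcal P$. Take $A_{i,i-1}=\nu\theta_i$ for $i\in[L]$, all other entries zero, $B=\epsilon I$, and $D=0$.

Let $\psi_i$ be the $i$th row of $I-\zeta A-\zeta^{\tau+1}BK$, multiplied by $d_i$. These rows are polynomial in $\zeta$, they form the identity matrix at $\zeta=0$, and their determinant is $\chi_\theta^\nu$. The row $\psi_i$ depends on $\theta$ only through $\theta_i$ if $i\le L$, and not at all otherwise. Since $(i-1,i)$ is not cancelable,

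$$
(\psi_i)_{i-1}=-\nu\theta_i\zeta+O(\zeta^2),\qquad i\in[L]. \tag{10}
$$

Every $U\subseteq[L]$ with $|U|\ge2$ is split. Apply Lemma 3.4, and put $g_i=\Delta_{\{i\}}\log\chi^\nu$. By Möbius inversion, $\log\chi^\nu_{\theta(U)}=\sum_{U'\subseteq U}\Delta_{U'}\log\chi^\nu$. Hence the functions

$$
\varphi_U=\exp\Big(-\sum_{i\in U}g_i\Big)\frac{\chi^\nu_{\theta(U)}}{\chi^\nu_\alpha},\qquad U\subseteq[L],
$$

are locally bounded along a subsequence.

Let $Q$ be the matrix with rows $\psi_i$ at $\theta=\alpha$. Let $F$ have rows $e^{-g_i}\psi_i(\beta_i)-\psi_i(\alpha_i)$ for $i\le L$, and zero rows otherwise. The matrix $X=FQ^{-1}$ is holomorphic in $\mathbb D$, and $X(0)=0$. Write $X_U$ for its principal submatrix on $U$. Adding to $Q$ the rows of $F$ indexed by $U$ and taking determinants gives

$$
\varphi_U=\det(I+X_U)=\sum_{U'\subseteq U}\det X_{U'} .
$$

A second Möbius inversion shows that every $\det X_U$ is locally bounded. Its coefficient of $\zeta^{|U|}$ is $\det X'(0)_U$. By Cauchy's estimate, all principal minors of $X'(0)_{[L]}$ are bounded.

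However, (10) gives $X'(0)_{i,i-1}=-\nu(\beta_i-\alpha_i)$. The product along the cycle has modulus at least $\nu^L$, contrary to Lemma 6.1. ∎

**Remark 6.1.** When $\tau=0$ and $G_{\mathcal K}\supseteq G_{\mathcal P}$, the strategy in this proof is the deadbeat strategy of [4]. With a single step of delay, no strategy based only on each designer's own model stabilizes all plants on a graph with a cycle. This holds even if every subcontroller measures the entire state.

**Theorem 6.3.** *Fix $\gamma>1$, $q$, and the dimensions $n_i$. For all sufficiently large $\tau$, and for all plant, control, and design graphs, some $\Gamma\in\mathcal C$ stabilizes $\mathcal P_\gamma$ only if each strongly connected component of $G_{\mathcal P}$ is entirely known to some designer.*

*Proof:* Suppose that no designer knows all of a component $S$. By Remark 3.2, $S$ is split for the characteristic polynomial (2) of the whole network, and $\Delta_S\log d_i=0$ for every $i\in[q]$. These are the only properties of the controller structure used in the necessity proof of Theorem 4.3. That proof therefore applies, with $\chi^\nu_\theta$ the full characteristic polynomial. ∎

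## 7 Conclusions

We characterized the model information under which a decentralized linear time-invariant controller can be designed for every interconnection of regular subsystems. Each strongly connected set of subsystems must have a coordinator, and sequential loop closing then succeeds. For fully-actuated plants with long delays, the same condition governs disturbance accommodation and, with bounded parameters, finiteness of the competitive ratio. We also determined the required radius of information within a factor of four for every delay, and the control graphs for which scalar subsystems need not exchange models.

The lower bounds rely on linearity and time invariance, so they do not cover periodic [22] or adaptive [6] controllers. The constants $\tau_0$ and $L_0$ come from compactness arguments and are not explicit. An exact criterion remains open for fully-actuated plants with short delays and nontransitive design graphs, and for the case where the control and design graphs are both arbitrary. Another open problem is to find the best competitive ratio when it is finite.

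## References

[1] S.-H. Wang and E. J. Davison, "On the stabilization of decentralized control systems," *IEEE Trans. Automat. Control*, vol. 18, 1973.

[2] C. Langbort and J.-C. Delvenne, "Distributed design methods for linear quadratic control and their limitations," *IEEE Trans. Automat. Control*, vol. 55, pp. 2085–2093, 2010.

[3] F. Farokhi, C. Langbort, and K. H. Johansson, "Optimal structured static state-feedback control design with limited model information for fully-actuated systems," arXiv:1112.3839.

[4] F. Farokhi, C. Langbort, and K. H. Johansson, "Decentralized disturbance accommodation with limited plant model information," arXiv:1112.5032.

[5] F. Farokhi, H. Sandberg, and K. H. Johansson, "Optimal H-infinity control design under model information limitations and state measurement constraints," arXiv:1307.5903.

[6] F. Farokhi and K. H. Johansson, "Adaptive control design under structured model information limitation: A cost-biased maximum-likelihood approach," arXiv:1208.2322.

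[7] S. Shin, Y. Lin, G. Qu, A. Wierman, and M. Anitescu, "Near-optimal distributed linear-quadratic regulator for networked systems," arXiv:2204.05551.

[8] C. Zhou and J. Matias, "Spatiotemporal response decay for near-optimal distributed LQR via system level synthesis," arXiv:2610.11699.

[9] L. Bakule and J. Lunze, "Decentralized design of feedback control for large-scale systems," *Kybernetika*, vol. 24, 1988.

[10] S. Skogestad and M. Morari, "Robust performance of decentralized control systems by independent designs," *Automatica*, vol. 25, 1989.

[11] D. Q. Mayne, "The design of linear multivariable systems," *Automatica*, vol. 9, 1973.

[12] E. J. Davison and W. Gesing, "Sequential stability and optimization of large scale decentralized systems," *Automatica*, vol. 15, 1979.

[13] N. Viswanadham and J. H. Taylor, "Sequential design of decentralized control systems," *Internat. J. Control*, vol. 47, pp. 257–279, 1988.

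[14] V. Blondel, *Simultaneous Stabilization of Linear Systems*. Springer, 1994.

[15] A. Shakouri, M. Heidema, and H. J. van Waarde, "Robust stabilization of discrete-time linear systems requires nonlinear dynamic feedback," arXiv:2608.19010.

[16] H. Cartan, "Sur les systèmes de fonctions holomorphes à variétés linéaires lacunaires et leurs applications," *Ann. Sci. École Norm. Sup.*, vol. 45, pp. 255–346, 1928.

[17] S. Lang, *Introduction to Complex Hyperbolic Spaces*. Springer, 1987.

[18] K. Yamanoi, "Bloch's principle for holomorphic maps into subvarieties of semi-abelian varieties," arXiv:2304.05715.

[19] A. K. Chandra, M. L. Furst, and R. J. Lipton, "Multi-party protocols," in *Proc. ACM Symposium on Theory of Computing*, 1983.

[20] L. Babai, N. Nisan, and M. Szegedy, "Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs," *J. Comput. System Sci.*, vol. 45, 1992.

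[21] L. C. Eggan, "Transition graphs and the star-height of regular events," *Michigan Math. J.*, vol. 10, 1963.

[22] P. P. Khargonekar, K. Poolla, and A. Tannenbaum, "Robust control of linear time-invariant plants using periodic compensation," *IEEE Trans. Automat. Control*, vol. 30, 1985.
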